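\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of explicit bounds on $\zeta(s)$ in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 11M06; Secondary: 11L07}
\keywords{Riemann zeta-function, derivative tests, explicit estimates.}

\begin{document}

\begin{abstract}
Yang proved that $|\zeta(\sigma+it)|\le 1.546\,t^{1/(2^k-2)}\log t$ for $t\ge3$ on each line $\sigma=1-k/(2^k-2)$ with $k\ge4$. We give a short, self-contained proof, with $3/2$ in place of $1.546$. It needs no bound on the critical line, no Phragm\'en--Lindel\"of argument and no machine computation. The main tool is a form of van der Corput's derivative test that is linear in the length of the sum.
\end{abstract}

\maketitle

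\section{Introduction}
Many explicit results on the zeroes of the Riemann zeta-function start from an upper bound for $\zeta(s)$ a little to the left of the 1-line. A classical source of such bounds is van der Corput's method, which gives
\[
\zeta(\sigma_k+it)\ll t^{1/(2^k-2)}\log t,\qquad \sigma_k:=1-\frac{k}{2^k-2};
\]
see \cite[Ch.\ V]{Tit}. Yang \cite[Thm.\ 1.1]{Yan} showed that the implied constant may be taken to be $1.546$ for all $k\ge4$ and $t\ge3$. The explicit derivative tests developed for that purpose were later applied on the critical line \cite{PY} and on the 1-line \cite{HLY}. Arias de Reyna \cite{AdR} gave another explicit test, following van der Corput's own argument.

The only proof of Yang's theorem known to us is the original one. For small $t$ it interpolates, by the Phragm\'en--Lindel\"of principle, between Backlund's bound on the 1-line and the computer-assisted estimate $|\zeta(1/2+it)|\le0.618\,t^{1/6}\log t$ of \cite{HPY}. For large $t$ it uses derivative tests with recursively defined constants, five numerically tuned parameters for each of $k=4,\dots,9$, and a further argument for $k\ge10$. In this note we dispense with all of these and obtain a slightly stronger result.

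\begin{theorem}\label{main}
For every integer $k\ge4$,
\[
|\zeta(\sigma_k+it)|\le\tfrac32\,t^{1/(2^k-2)}\log t,\qquad t\ge3.
\]
\end{theorem}

The first case reads $|\zeta(5/7+it)|\le\frac32t^{1/14}\log t$. Theorem \ref{main} can replace \cite[Thm.\ 1.1]{Yan} in the deduction of the explicit Littlewood zero-free region in \cite[\S4]{Yan}, which is used in turn in \cite{BTY}. We do not revisit that deduction.

\subsection{Approach}
For a real function $f$ on a bounded interval $I$, write
\[
S_f(I):=\Big|\sum_{n\in I}e(f(n))\Big|,\qquad e(x):=\exp(2\pi ix).
\]
As in \cite{Tit} and \cite{Yan}, we cut the Dirichlet series into blocks and apply a derivative test of suitable order to each. If $I$ contains $N$ integers and $|f^{(r)}|\asymp\lambda$ on $I$, the usual test is
\begin{equation}\label{classical}
S_f(I)\ll N\lambda^{1/(2R-2)}+N^{1-2/R}\lambda^{-1/(2R-2)},\qquad R:=2^{r-1}
\end{equation}
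(see \cite[Thm.\ 5.13]{Tit} and the survey \cite{Rob}). We work instead with
\begin{equation}\label{linear}
S_f(I)\ll N\lambda^{1/(2R-2)}+\lambda^{-1/2}.
\end{equation}
As an order of magnitude this is nothing new, since the last term of \eqref{classical} is a weighted geometric mean of the two terms of \eqref{linear}. For explicit work, however, it has two advantages.

First, the inequality $\sqrt{xy}\le(x+y)/2$ carries \eqref{linear} through Weyl differencing, however the number of shifts compares with $N$. One short induction then gives the same leading constant for every $r$. Second, if on each block we choose the $r$ with the smallest main term, then the terms $\lambda^{-1/2}$ form geometric series and do not contribute to the coefficient of $\log t$. Ordinary dyadic blocks therefore suffice, for all $k$ at once.

This settles the range $t\ge e^{25}$. Below that height, cancellation is needed only among the terms with $n>t^{1/2}$.

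\subsection{Structure of this paper}
The derivative test is proved in \S\ref{sec:test} and Theorem \ref{main} in \S\ref{sec:zeta}. The classical lemmas we need are short, so we include their proofs. Throughout,
\[
c:=4/\sqrt\pi=2.2567\ldots.
\]

\section[An explicit r-th derivative test]{An explicit $r$th derivative test}\label{sec:test}

We start with the Kuzmin--Landau inequality \cite{Lan}.

\begin{lemma}[Kuzmin--Landau]\label{KL}
Let $N\ge2$ and $\delta>0$. If the differences $d_n:=f(n+1)-f(n)$, $1\le n<N$, are non-decreasing and lie in $[\delta,1-\delta]$, then $S_f([1,N])\le2/(\pi\delta)$.
\end{lemma}
\begin{proof}
Put $z_n=e(f(n))$ and $\gamma_n=\frac12(1+i\cot\pi d_n)$, so that $z_n=\gamma_n(z_n-z_{n+1})$. Then
\[
\sum_{n=1}^Nz_n=\gamma_1z_1+\sum_{n=2}^{N-1}(\gamma_n-\gamma_{n-1})z_n+(1-\gamma_{N-1})z_N.
\]
The sum of the $|\gamma_n-\gamma_{n-1}|$ telescopes, so the modulus of the right side is at most $\frac12\cot(\pi d_1/2)+\frac12\tan(\pi d_{N-1}/2)\le\cot(\pi\delta/2)\le2/(\pi\delta)$.
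\end{proof}

Next we let $f'$ run all the way between two consecutive integers. This step, with its constant, is essentially the one behind Bordell\`es's second derivative test \cite[Thm.\ 6.9]{Bor}; compare \cite[Lem.\ 7 and 8]{BD}.

\begin{lemma}\label{unit}
Let $0<\lambda\le1$ and $m\in\mathbb Z$. If $f\in C^2(I)$ satisfies $m\le f'\le m+1$ and $|f''|\ge\lambda$ on $I$, then $S_f(I)\le c\lambda^{-1/2}$.
\end{lemma}
\begin{proof}
We may suppose that $f''>0$, that $m=0$, and that the integers in $I$ are $1,\dots,N$. Put $\rho=2/\sqrt{\pi\lambda}>1$. The claim is that $S_f(I)\le2\rho$, so assume $N>2\rho$. Choose an odd integer $P=2\ell+1\ge1$ with $|P-\rho|\le1$. Then $P<N$, so at least two terms remain when we discard the first $\ell$ and the last $\ell$. Since
\[
\lambda(x-1)\le f'(x)\le1-\lambda(N-x),\qquad 1\le x\le N,
\]
Lemma \ref{KL} applies to the remaining terms with $\delta=\lambda(\ell+\frac12)=\lambda P/2$. Hence
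\[
S_f(I)\le P-1+\frac{\rho^2}{P}=2\rho+\frac{(P-\rho)^2}{P}-1\le2\rho.\qedhere
\]
\end{proof}

We state the Weyl--van der Corput inequality with a real parameter $q$, which avoids rounding later.

\begin{lemma}[$A$ process]\label{weyl}
Let $I$ contain $N$ integers. Put $g_h(x):=f(x+h)-f(x)$ and $I_h:=I\cap(I-h)$. For every real $q>0$,
\[
S_f(I)^2\le(N+q)\bigg(\frac Nq+\frac2q\sum_{1\le h<q}\Big(1-\frac hq\Big)S_{g_h}(I_h)\bigg).
\]
\end{lemma}
\begin{proof}
Let $W(u)$ be the sum of $e(f(n))$ over $n\in I\cap(u,u+q]$. This function vanishes outside an interval of length $N+q$, and
\[
\Big|\int W\Big|=qS_f(I),\qquad \int|W|^2=\sum_{m,n\in I}\max\{q-|m-n|,0\}\,e(f(m)-f(n)).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

We can now prove an explicit form of \eqref{linear}. The factorial in the hypothesis is chosen to suit logarithmic phases.

\begin{lemma}[Linear $r$th derivative test]\label{test}
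Let $r\ge2$, $R=2^{r-1}$ and $0<\varepsilon\le1/4$, and let $I$ contain $N$ integers. Suppose that $f\in C^r(I)$, that $f^{(r)}$ is monotonic, and that
\[
0<\lambda\le\frac{|f^{(r)}(x)|}{(r-1)!}\le\varepsilon^{2R-2},\qquad x\in I.
\]
Then
\[
S_f(I)\le c\big(\varepsilon N+B_r\lambda^{-1/2}\big),\qquad B_r:=(4/3)^{r-2}\,2^{3-R}.
\]
\end{lemma}
\begin{proof}
Since $B_r\lambda^{-1/2}\ge2^{3-R}4^{R-1}>1$, we may assume that $N\ge2$. Shrink $I$ so that its endpoints are integers; its length is then less than $N$.

Let $r=2$, so that $B_r=2$. Cut $I$ at the interior points where $f'$ is an integer. Number the pieces $J_1,\dots,J_\ell$ in the direction in which $|f''|$ decreases, and let $\lambda_i$ be the infimum of $|f''|$ on $J_i$. By Lemma \ref{unit}, $S_f(I)\le c\sum_i\lambda_i^{-1/2}$. If $i\le\ell-2$, then $J_{i+1}$ lies between two consecutive cuts, so
\[
1=\int_{J_{i+1}}|f''|\le\lambda_i|J_{i+1}|,\qquad\text{whence}\qquad\lambda_i^{-1/2}\le\lambda_i^{1/2}|J_{i+1}|\le\varepsilon|J_{i+1}|.
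\]
These indices contribute at most $c\varepsilon N$, and the others at most $2c\lambda^{-1/2}$.

Now let $r\ge3$ and assume the result for $r-1$. Put
\[
p=2^{R/2-1},\qquad q=\frac{p^2}{(r-1)\varepsilon^2},
\]
and note that
\begin{equation}\label{pq}
1/q\le\tfrac12\varepsilon^2,\qquad B_{r-1}=\tfrac32pB_r,\qquad p^2B_r\ge\tfrac83.
\end{equation}
For $1\le h<q$, the function $g_h^{(r-1)}(x)=\int_0^hf^{(r)}(x+u)\,du$ is monotonic on $I_h$, and
\[
(r-1)h\lambda\le\frac{|g_h^{(r-1)}(x)|}{(r-2)!}\le(r-1)q\,\varepsilon^{2R-2}=(2\varepsilon^2)^{R-2}.
\]
As $2\varepsilon^2\le1/4$, the inductive hypothesis gives
\[
S_{g_h}(I_h)\le2c\varepsilon^2N+cB_{r-1}\big((r-1)h\lambda\big)^{-1/2}.
\]
Comparison with integrals over $[0,q]$ shows that
\[
\frac2q\sum_{1\le h<q}\Big(1-\frac hq\Big)\le1,\qquad\frac2q\sum_{1\le h<q}\Big(1-\frac hq\Big)h^{-1/2}\le\frac83q^{-1/2}.
\]
By Lemma \ref{weyl}, \eqref{pq} and the inequality $\frac12+2c<c^2$, we obtain
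\begin{align*}
S_f(I)^2&\le(N+q)\Big(\big(\tfrac12+2c\big)\varepsilon^2N+4c\varepsilon B_r\lambda^{-1/2}\Big)\\
&\le(c\varepsilon N+c\varepsilon q)\big(c\varepsilon N+4B_r\lambda^{-1/2}\big).
\end{align*}
So $S_f(I)$ is at most the arithmetic mean of the last two factors:
\[
S_f(I)\le c\varepsilon N+\tfrac12c\varepsilon q+2B_r\lambda^{-1/2}.
\]
Finally, $\lambda^{1/2}\le\varepsilon^{R-1}$ and $\varepsilon^{R-2}\le4^{2-R}=p^{-4}$, so that
\[
\varepsilon q\lambda^{1/2}\le\tfrac12p^2\varepsilon^{R-2}\le\tfrac12p^{-2}\le\tfrac3{16}B_r.
\]
Since $\frac3{32}c+2<c$, this completes the induction.
\end{proof}

\section{Bounds on $\zeta(s)$ on the lines $\sigma=\sigma_k$}\label{sec:zeta}

Fix $k\ge4$ and $t\ge3$, and write
\[
\theta=\frac1{2^k-2},\quad\eta=k\theta,\quad\sigma=1-\eta,\quad s=\sigma+it,\quad\tau=\frac t{2\pi},\quad L=\log t.
\]
Thus $5/7\le\sigma<1$, and we must show that $|\zeta(s)|\le\frac32t^\theta L$. From now on $f(x)=-\tau\log x$, so that
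\[
e(f(n))=n^{-it},\qquad\frac{|f^{(r)}(x)|}{(r-1)!}=\frac\tau{x^r}.
\]

We use partial summation in the following form. Let $I\subset[a,\infty)$ with $a>0$, and suppose that $S_f(J)\le A\,\#(J\cap\mathbb Z)+B$ for every interval $J\subset I$. Then
\begin{equation}\label{abel}
\Big|\sum_{n\in I}n^{-s}\Big|\le\int_0^{a^{-\sigma}}S_f\big(\{x\in I:x^{-\sigma}>y\}\big)\,dy\le A\sum_{n\in I}n^{-\sigma}+Ba^{-\sigma}.
\end{equation}

Our first task is to truncate the Dirichlet series. Several explicit truncations are known (see \cite{DKQ} and the references there). To get one that is accurate down to $t=3$, we use an integral formula going back to Jensen; see \cite{JB}.

\begin{lemma}\label{trunc}
Let $Y$ be the least element of $\mathbb Z+\frac12$ with $Y\ge(t+1)/4$. Then
\[
\Big|\zeta(s)-\sum_{n<Y}n^{-s}\Big|\le\tfrac34Y^{-\sigma}.
\]
\end{lemma}
\begin{proof}
The residue of $\pi^2z^{1-s}/\sin^2\pi z$ at a positive integer $n$ is $(1-s)n^{-s}$. Moving the line $\Re z=Y$ to the right therefore gives
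\[
\zeta(s)-\sum_{n<Y}n^{-s}=\frac{\pi}{2(s-1)}\int_{-\infty}^\infty\frac{(Y+iy)^{1-s}}{\cosh^2\pi y}\,dy,
\]
first for $\Re s>1$ and then for all $s\ne1$ by analytic continuation. With $v=y/Y$, the mean of the two numbers $|(Y\pm iy)^{1-s}|$ is
\[
Y^\eta(1+v^2)^{\eta/2}\cosh(t\arctan v)\le Y^\eta\cosh v\cosh tv\le Y^\eta\cosh\big((t+1)v\big).
\]
Put $\alpha=(t+1)/(2Y)\le2$. By the standard evaluation of the integral below, the quantity to be estimated is at most
\[
\frac{\pi Y^\eta}{2t}\int_{-\infty}^\infty\frac{\cosh2\alpha y}{\cosh^2\pi y}\,dy=\frac{Y^\eta}{t}\,\frac{\alpha}{\sin\alpha}=\frac{t+1}{2t\sin\alpha}\,Y^{-\sigma}.
\]
If $Y=3/2$ then $\alpha\ge4/3$, and otherwise $\alpha>2-2/Y\ge6/5$. So $\sin\alpha>0.9$, while $(t+1)/(2t)\le2/3$.
\end{proof}

Lemma \ref{unit} allows us to truncate much earlier.

\begin{lemma}\label{tail}
If $t\ge e^5$ and $t^{1/2}\le X\le t^{3/5}$, then
\[
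\Big|\zeta(s)-\sum_{n\le X}n^{-s}\Big|\le2.71\,t^{1/2}X^{-\sigma}.
\]
\end{lemma}
\begin{proof}
We have $X<\tau<Y<(t+5)/4<1.63\tau$. Put $M=\tau/X$ and $Q=c\tau^{1/2-\sigma}$. On $(\tau,Y)$ we apply Lemma \ref{unit} with $\lambda=\tau/Y^2$. By \eqref{abel} and Lemma \ref{trunc},
\[
\Big|\zeta(s)-\sum_{n\le\tau}n^{-s}\Big|\le1.63Q+\tfrac34\tau^{-\sigma}\le2Q.
\]
Split $(X,\tau]$ into its intersections with the intervals $(\tau/(m+1),\tau/m]$, $1\le m\le M$. On the $m$th piece, Lemma \ref{unit} applies with $\lambda=m^2/\tau\le\tau/X^2<1$. By \eqref{abel}, the first piece contributes at most $c\tau^{1/2}X^{-\sigma}=QM^\sigma$, and the others at most
\[
Q\sum_{2\le m\le M}\frac{(m+1)^\sigma}{m}\le Q\Big(\frac32\Big)^{\sigma}\,\frac{M^\sigma-1}{\sigma}\le2Q(M^\sigma-1),
\]
because $(3/2)^\sigma\le1+\sigma/2\le2\sigma$. The three bounds add up to
\[
3QM^\sigma=\frac{6\sqrt2}{\pi}\,t^{1/2}X^{-\sigma}<2.71\,t^{1/2}X^{-\sigma}.\qedhere
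\]
\end{proof}

\subsection{Proof for $3\le t\le e^{25}$}
In this range we estimate the truncated series trivially. The resulting bounds are convex functions of $L$, so they need only be compared with $\frac32L$ at the endpoints.

If $t\le5$ then $Y=3/2$, and Lemma \ref{trunc} gives $|\zeta(s)|\le1+\frac34(2/3)^{5/7}<1.6<\frac32\log3$. If $5<t\le e^5$ then $Y\ge5/2$, and the same lemma and the convexity of $u^{-5/7}$ give
\[
|\zeta(s)|\le1+\int_{3/2}^Yu^{-5/7}\,du+\frac34\Big(\frac25\Big)^{5/7}\le\frac72\Big(\frac{e^L+5}{4}\Big)^{2/7}-\frac52.
\]
The right side is convex in $L$. It is less than $2.1$ at $L=\log5$ and less than $7.43$ at $L=5$, so it is less than $\frac32L$ in between.

For $5\le L\le25$ we take $X=t^{1/2}$ in Lemma \ref{tail}, obtaining
\[
t^{-\theta}|\zeta(s)|\le t^{-\theta}\sum_{n\le t^{1/2}}n^{-\sigma}+2.71\,t^{(k-2)\theta/2}.
\]
If $k=4$, the sum is at most $\frac72t^{1/7}-\frac52$. If $k\ge5$, then $(k-2)\theta\le1/10$, so that $t^{-\theta}n^{-\sigma}\le n^{-\sigma-2\theta}\le n^{-9/10}$ for $n\le t^{1/2}$. These terms add up to at most $10t^{1/20}-9$. Thus
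\[
t^{-\theta}|\zeta(s)|\le\begin{cases}6.21e^{L/14}-2.5e^{-L/14},&k=4,\\ 12.71e^{L/20}-9,&k\ge5.\end{cases}
\]
Both functions are convex for $L\ge0$. Since
\[
e^{5/14}<1.43,\qquad e^{1/4}<1.285,\qquad e^{25/14}<5.97,\qquad e^{5/4}<3.5,
\]
both are less than $7.4$ at $L=5$ and less than $37.1$ at $L=25$. They are therefore less than $\frac32L$ on $[5,25]$.

\subsection{Proof for $t\ge e^{25}$}
Define $X$ by $t^{1/2}X^{-\sigma}=t^\theta$. Then $X=t^\xi$, where
\begin{equation}\label{xi}
\xi=\frac12+\frac{k-2}{2(2^k-k-2)}\le\min\Big\{\frac12+\frac1{2k},\ \frac35\Big\}.
\end{equation}
The first bound holds because $2^k-2\ge k(k-1)$. It implies the second when $k\ge5$, and $\xi=3/5$ when $k=4$. By Lemma \ref{tail},
\begin{equation}\label{start}
|\zeta(s)|\le\Big|\sum_{n\le X}n^{-s}\Big|+2.71\,t^\theta.
\end{equation}
Put
\[
U=2\tau^{1/k},\qquad V=U^\eta,\qquad X_0=\min\{4^{1/\eta}U,\,X\}.
\]
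Then $t^{1/k}\le U\le X_0$. Also, as $\log y\le y/e$ and $2^k\theta\le8/7$,
\begin{equation}\label{V}
V=\Big(\frac{2^k}{2\pi}\Big)^\theta t^\theta\le\exp\Big(\frac4{7\pi e}\Big)t^\theta<1.07\,t^\theta.
\end{equation}

We bound the terms with $n\le X_0$ trivially. The rest, if there are any, fall into blocks $I(a)=(\max\{a,X_0\},2a]$, where $a$ runs over those of $X/2,X/4,\dots$ with $2a>X_0$. For each such $a$, let $r=r(a)\in\{3,\dots,k\}$ minimise
\[
\varepsilon_r:=(\tau/a^r)^{1/(2^r-2)}.
\]
Then $\varepsilon_r\le\varepsilon_k=V(2a)^{-\eta}\le1/4$. So Lemma \ref{test} applies on every subinterval of $I(a)$, with $\varepsilon=\varepsilon_r$ and $\lambda=\tau/(2a)^r$. Since $\varepsilon_rn^{-\sigma}\le V/n$ for $n\le2a$, \eqref{abel} gives
\[
\Big|\sum_{n\in I(a)}n^{-s}\Big|\le\sum_{n\in I(a)}\frac{cV}n+E_r(a),\qquad E_r(a):=cB_r2^{r/2}\tau^{-1/2}a^{r/2-\sigma}.
\]
Hence
\begin{equation}\label{split}
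\Big|\sum_{n\le X}n^{-s}\Big|\le\sum_{n\le X}w(n)+\sum_aE_{r(a)}(a),\qquad w(u):=\begin{cases}u^{-\sigma},&1\le u\le X_0,\\ cV/u,&X_0<u\le X.\end{cases}
\end{equation}

\subsubsection{The main terms}
The function $w$ is decreasing, because $w(X_0)=4V/X_0$ if $X_0<X$, and $c<4$. On $[1,U]$ we have $w(u)\le V/u$. Next, $v=\eta\log(X_0/U)$ lies in $[0,\log4]$, so $e^v-1\le3v/\log4\le cv$ and
\[
\int_U^{X_0}w(u)\,du=\frac{V(e^v-1)}{\eta}\le cV\log\frac{X_0}U.
\]
Therefore
\[
\sum_{n\le X}w(n)\le1+\int_1^Xw(u)\,du\le1+V\big(c\log X-(c-1)\log U\big).
\]
By \eqref{xi} and $U\ge t^{1/k}$, the last bracket is at most $\big(\frac c2-\frac{c-2}{2k}\big)L<\frac c2L$. With \eqref{V}, this yields
\begin{equation}\label{mainterm}
\sum_{n\le X}w(n)\le1+1.21\,t^\theta L.
\end{equation}

\subsubsection{The secondary terms}
Suppose that $r=r(a)\ge4$, and let $R=2^{r-1}$. By minimality, $\varepsilon_r\le\varepsilon_{r-1}$, so
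\[
\varepsilon_r^{R-2}\le\varepsilon_{r-1}^{R-2}=\tau/a^{r-1}=a\,\varepsilon_r^{2R-2}.
\]
Thus $\varepsilon_r^{-R}\le a$, and
\[
\tau^{-1/2}a^{r/2}=\varepsilon_r^{1-R}\le a\varepsilon_r\le a\varepsilon_k=\tau^\theta a^\sigma.
\]
It follows that $E_r(a)\le cB_r2^{r/2}t^\theta$. Since $E_r(a/2)\le\frac12E_r(a)$, all the blocks with this value of $r$ together contribute at most twice as much. The number $B_r2^{r/2}$ equals $2/9$ at $r=4$, and falls by a factor exceeding $100$ at each later step. Hence
\begin{equation}\label{E4}
\sum_{a:\,r(a)\ge4}E_{r(a)}(a)\le2c\cdot\frac29\cdot\frac{100}{99}\,t^\theta<1.02\,t^\theta.
\end{equation}

For $r=3$ we have $B_3=2/3$ and $E_3(a/2)\le2^{-1/2}E_3(a)$. Using $X^{-\sigma}=t^{\theta-1/2}$ and $X\le t^{3/5}$, we find that
\begin{equation}\label{E3}
\sum_{a:\,r(a)=3}E_3(a)\le\frac{E_3(X/2)}{1-2^{-1/2}}\le\frac{16\sqrt2}{3(1-2^{-1/2})}\,X^{3/2}t^{\theta-1}<26\,t^{\theta-1/10}<2.14\,t^\theta.
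\end{equation}

\subsubsection{Combining the estimates}
From \eqref{start} and \eqref{split}--\eqref{E3}, and since $1+1.02+2.14+2.71<7$,
\begin{equation}\label{final}
|\zeta(s)|\le(1.21L+7)\,t^\theta,\qquad t\ge e^{25}.
\end{equation}
As $7<0.29L$ for $L\ge25$, the right side is less than $\frac32t^\theta L$. This completes the proof of Theorem \ref{main}. \qed

\section{Conclusion and future work}
The argument gives the sharper bound \eqref{final} for large $t$, uniformly in $k\ge4$. Our parameters were chosen to make the verification easy, and the constants are not optimal. The largest loss occurs in \eqref{split}, where the minimal $\varepsilon_r$ has been replaced by $\varepsilon_k$ on every block. Keeping $\varepsilon_r$ should lower the coefficient of $\log t$ further, at the cost of tracking the range of blocks belonging to each $r$, as is done in \cite{Yan}.

\end{document}
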